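\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Integrability of special almost complex structures on symplectic six-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Compatible almost complex structures on closed symplectic six-manifolds are considered.
The Goldberg conjecture is proven, for every sign of the scalar curvature, for those whose Chern-Ricci form is a multiple of the symplectic form.
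On a symplectic Fano six-manifold, a compatible metric with Hermitian Ricci tensor and constant Hermitian or Riemannian scalar curvature is shown to be K\"ahler-Einstein.
In particular, so is every shrinking static solution of the symplectic curvature flow, in contrast with dimension twelve.
On symplectic Calabi-Yau six-manifolds the non-integrable solutions are shown to be symplectic half-flat up to a double cover.
\end{abstract}

\section{Introduction}

This paper deals with the following question: when does a canonical metric on a symplectic six-manifold have to be K\"ahler?
Let $(M,\omega)$ be a closed connected symplectic manifold, and let $J$ be a compatible almost complex structure with metric $g$, Nijenhuis tensor $N$ and Chern-Ricci form $\rho$.
Following Della Vedova \cite{DV}, we normalize $\rho$ so that it represents $4\pi c_1$, and we say that $J$ is \emph{special} if $\rho=\lambda\omega$ for some real $\lambda$.
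This is one of three natural ways of extending the K\"ahler-Einstein equation to non-integrable $J$ \cite{AD}.
The second is to ask that $g$ be Einstein.
The third is to ask that $J$ be a critical point of the energy $\int_M|N|^2$.
Blair and Ianu\c s \cite{BI} showed that this happens exactly when the Ricci tensor of $g$ is $J$-invariant, and we will call such a $J$ \emph{critical}.

The Goldberg conjecture predicts that $J$ is integrable whenever $g$ is Einstein \cite{Go}.
It was proved by Sekigawa for non-negative scalar curvature \cite{Se}, and by Dr\u aghici when $c_1\cup[\omega]^{n-1}\geq0$, where $2n=\dim M$ \cite{Dr}.
Della Vedova singled out the case of special $J$, and observed that Dr\u aghici's theorem settles it for $\lambda\geq0$ \cite[Section 2]{DV}.
In dimension four the case $\lambda<0$ follows from a theorem of Armstrong \cite{Ar}.
Our first result removes the restriction on the sign in dimension six (see subsection \ref{subsec::einstein}).

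\begin{thm}\label{thm::goldberg}
Let $J$ be a special compatible almost complex structure on a closed symplectic six-manifold.
Then $g$ is Einstein if and only if $J$ is integrable.
\end{thm}

Being critical is much weaker than being Einstein.
Structures which are both special and critical are the static solutions of the symplectic curvature flow of Streets and Tian \cite[Section 9]{ST}.
In dimension four, static solutions are K\"ahler-Einstein if they are closed \cite[Corollary 9.5]{ST} or just complete \cite{Ba}.
This fails in higher dimension: the twistor space of a closed hyperbolic $2k$-manifold has dimension $k(k+1)$ and carries a static solution with $\lambda=2k-4$, which is non-integrable for $k>1$ \cite{DM,Po,DV}.
These manifolds are symplectic Calabi-Yau in dimension six, and symplectic Fano from dimension twelve on \cite{FP}.

No symplectic Fano six-manifold of non-K\"ahler type seems to be known.
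We show that there is none carrying a canonical metric of the kind above.
To state the result, recall that the Hermitian scalar curvature $s$ and the Riemannian one are related by $s=\scal+2|N|^2$.
If $\dim M=6$ and $4\pi c_1=\lambda[\omega]$, then the average of $s$ is $3\lambda$.

\begin{thm}\label{thm::fano}
Let $(M,\omega)$ be a closed symplectic six-manifold such that $4\pi c_1=\lambda[\omega]$ with $\lambda>0$, and let $J$ be a critical compatible almost complex structure.
\begin{enumerate}
\item If $s$ or $\scal$ is constant, then $J$ is integrable and $g$ is K\"ahler-Einstein.
\item If $|N|$ is constant, or if $s>2\lambda$ everywhere, then $J$ is integrable.
\end{enumerate}
In particular, every closed six-dimensional static solution with $\lambda>0$ is a K\"ahler-Einstein Fano threefold.
\end{thm}

There is also a quantitative version, in which the gradient of the energy controls the energy itself (see corollary \ref{cor::gap}).
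Note that no sign is imposed on the Ricci tensor or on the scalar curvature of $g$.
This distinguishes theorem \ref{thm::fano} from Sekigawa's theorem and from its extensions under Riemannian positivity assumptions, such as those in \cite{Ki} and the recent one to shrinking Ricci solitons \cite{Xi}.

The six-dimensional twistor spaces show that the hypothesis $\lambda>0$ is sharp.
In fact they realize the case of equality in our argument, which turns out to be rigid (see subsection \ref{subsec::cy}).
We call $(\omega,J)$ \emph{symplectic half-flat} if there is a $(3,0)$-form of constant non-zero length with closed imaginary part.
Critical structures of this kind were studied by Podest\`a and Raffero \cite{PR}.

\begin{thm}\label{thm::cy}
Let $J$ be a critical compatible almost complex structure on a closed symplectic six-manifold with $c_1=0$ in real cohomology.
Assume that one of $s$, $\scal$, $|N|$ is constant, and that $J$ is not integrable.
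Then $\rho=0$, the norm $|N|$ is constant, and $(\omega,J)$ is symplectic half-flat on $M$ or on a double cover of $M$.
\end{thm}

All three results start from Sekigawa's integral formula \cite{Se,ADM}.
When this is written in terms of the Chern-Ricci form rather than the Ricci tensor, it contains a quartic polynomial $Q$ in $N$ which has no sign in general.
Our main observation is that in dimension six $N$ is a trace-free $3\times3$ matrix $m$, defined up to a phase, and that the Cayley-Hamilton theorem gives
\begin{equation}\label{eq::Qintro}
Q=4\left(|m|^4-|\tr m^2|^2\right)\geq0 .
\end{equation}
For theorem \ref{thm::goldberg} we combine this with a Chern class argument, modelled on the one used by Armstrong in dimension four, which shows that $m$ is nilpotent at some point.

We stress that we do not prove the Goldberg conjecture for arbitrary $J$ in dimension six.
Nor do we prove that critical structures exist, so we do not decide whether every symplectic Fano six-manifold is of K\"ahler type.

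\bigskip

The plan is the following.
Section \ref{sec::curvature} collects the curvature identities we need, which hold in every dimension.
Section \ref{sec::six} contains the algebra peculiar to dimension six.
In section \ref{sec::applications} the theorems above are deduced and some examples are examined.

\section{Curvature of compatible almost complex structures}\label{sec::curvature}

The material of the first two subsections is known \cite{Se,ADM,AD}.
Since our results depend on the exact value of several coefficients, we derive the formulae in the form in which they will be used.

\subsection{General setup}

Let $(M,\omega)$ be a closed connected symplectic $2n$-manifold, let $J$ be compatible with $\omega$, and let $g=\omega(\cdot,J\cdot)$.
We denote by $D$ the Levi-Civita connection and by $\nabla=D-\frac12J(DJ)$ the Chern connection.
The latter preserves $g$ and $J$, and its torsion is the Nijenhuis tensor
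\[
N(X,Y)=\tfrac14\left([JX,JY]-J[JX,Y]-J[X,JY]-[X,Y]\right).
\]

Tensors are extended by complex linearity.
Their components refer to a local frame $e_1,\dots,e_n$ of $T^{1,0}M$ with $g(e_i,\bar e_j)=\delta_{ij}$.
Repeated indices are summed, and an index after a comma denotes a derivative with respect to $\nabla$.
The squared norm of an array of components is the sum of the squared moduli of all its entries, and for Hermitian matrices we write $\langle S,T\rangle=\tr(ST)$.
Integrals are taken with respect to $\omega^n/n!$.

Set $N_{ijk}=g(e_i,N(e_j,e_k))$ and $|N|^2=N_{ijk}\bar N_{ijk}$.
As $\omega$ is closed, one has the standard relations
\begin{equation}\label{eq::symN}
N_{ijk}=-N_{ikj},\qquad N_{ijk}+N_{jki}+N_{kij}=0,
\end{equation}
\begin{equation}\label{eq::D-nabla}
D_{e_i}e_j=\nabla_{e_i}e_j+N_{ijk}\bar e_k,\qquad D_{\bar e_i}e_j=\nabla_{\bar e_i}e_j .
\end{equation}
By the last one, $U_{k,\bar k}$ is the Riemannian divergence of the $(1,0)$-form $U$.
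Hence we may integrate by parts using $\nabla$.
We will need the Hermitian matrices
\begin{equation}
A_{i\bar j}=N_{ikl}\bar N_{jkl},\qquad B_{i\bar j}=N_{kil}\bar N_{kjl},\qquad C=2B-A,
\end{equation}
each of which has trace $|N|^2$.

Let $R$ and $R^D$ be the curvatures of $\nabla$ and $D$, with the convention
\[
R(X,Y,Z,V)=g(\nabla_X\nabla_YZ-\nabla_Y\nabla_XZ-\nabla_{[X,Y]}Z,V).
\]
Writing $\gamma=D-\nabla$, one has
\[
R^D(X,Y)=R(X,Y)+(\nabla_X\gamma)_Y-(\nabla_Y\gamma)_X+\gamma_{N(X,Y)}+[\gamma_X,\gamma_Y].
\]
By \eqref{eq::D-nabla}, splitting this identity into types gives
\begin{equation}\label{eq::components}
\begin{gathered}
R^D_{\bar lijk}=N_{ijk,\bar l},\qquad
R^D_{ij\bar k\bar l}=N_{pij}\bar N_{pkl},\qquad
R^D_{ijk\bar l}=R_{ijk\bar l},\\
R^D_{i\bar jk\bar l}=R_{i\bar jk\bar l}+N_{ikp}\bar N_{jlp},\qquad
R^D_{lijk}=N_{ijk,l}-N_{ljk,i}=:W_{lijk}.
\end{gathered}
\end{equation}
Consider the first Bianchi identities
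$W_{ljki}+W_{jkli}+W_{klji}=0$ and
$R^D_{l\bar ki\bar p}-R^D_{i\bar kl\bar p}=R^D_{li\bar k\bar p}$.
Thanks to \eqref{eq::symN} and \eqref{eq::components}, they read
\begin{gather}
N_{ijk,l}+N_{ikl,j}+N_{ilj,k}=0,\label{eq::bianchi1}\\
R_{l\bar ki\bar p}-R_{i\bar kl\bar p}=N_{hli}\bar N_{pkh}.\label{eq::bianchi2}
\end{gather}

The Chern-Ricci form is $\rho(X,Y)=\tr_{\mathbf R}(JR(X,Y))=2\sqrt{-1}\,P(X,Y)$, where $P(X,Y)=R(X,Y,e_k,\bar e_k)$.
We denote by $P'$ the Hermitian matrix $(P_{i\bar j})$ and by $P''$ the array $(P_{ij})$, and we define $\Ric'$ and $\Ric''$ likewise from the Ricci tensor of $g$.
Thus $s=2\tr P'$ and $\scal=2\tr\Ric'$.
The structure $J$ is critical when $\Ric''=0$, and it satisfies $\rho=\lambda\omega$ when $P'=\frac\lambda2I$ and $P''=0$.

\begin{lem}\label{lem::ricci}
Let $E_{ij}=N_{ijk,\bar k}$. Then
\begin{gather}
\Ric'=P'-C,\qquad R_{l\bar kk\bar p}=P_{l\bar p}-\tfrac12C_{l\bar p},\label{eq::ricci'}\\
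\Ric_{ij}=E_{ij}+E_{ji},\qquad P_{jk}=-N_{ijk,\bar i}=E_{jk}-E_{kj}.\label{eq::ricci''}
\end{gather}
\end{lem}
\begin{proof}
By \eqref{eq::components} one has $R^D_{i\bar jk\bar k}=P_{i\bar j}+A_{i\bar j}$ and $R^D_{ki\bar j\bar k}=-B_{i\bar j}$.
The first Bianchi identity gives $R^D_{\bar ki\bar jk}=R^D_{i\bar jk\bar k}-B_{i\bar j}$.
Therefore
\begin{equation}\label{eq::star}
\Ric_{i\bar j}=R^D_{ki\bar j\bar k}+R^D_{\bar ki\bar jk}=R^D_{i\bar jk\bar k}-2B_{i\bar j}=P_{i\bar j}-C_{i\bar j}.
\end{equation}
The pair symmetry of $R^D$ yields $R_{k\bar kl\bar p}=(P'+A-B)_{l\bar p}$.
Moreover $N_{hlk}\bar N_{pkh}=-\frac12A_{l\bar p}$ by \eqref{eq::symN}.
Hence the second formula in \eqref{eq::ricci'} follows by setting $i=k$ in \eqref{eq::bianchi2} and summing.
Finally, $\Ric_{ij}=R^D_{\bar kijk}+R^D_{\bar kjik}$ and $P_{jk}=R^D_{jki\bar i}=-R^D_{\bar iijk}$, which give \eqref{eq::ricci''} by \eqref{eq::components} and \eqref{eq::symN}.
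\end{proof}

\subsection{Sekigawa's formula}

The next statement is Sekigawa's formula (see \cite{Se} and \cite[Section 2]{ADM}), with the Chern-Ricci form in place of the Ricci tensor.

\begin{prop}\label{prop::sekigawa}
Let $Q=8\langle A,B\rangle-|A|^2-4|B|^2$. Then
\begin{equation}\label{eq::sekigawa}
\int_M|\Ric''|^2=\int_M\left(|W|^2+|P''|^2+Q+2\langle P',C\rangle\right).
\end{equation}
\end{prop}
\begin{proof}
Let $G=N_{ijk,l}\overline{N_{ijk,l}}$.
By \eqref{eq::bianchi1} and the definition of $W$ one has
\[
N_{ijk,l}\overline{N_{ijl,k}}=\tfrac12G,\qquad
N_{ijk,l}\overline{N_{ljk,i}}=G-\tfrac12|W|^2 .
\]
Since the torsion has no $(1,1)$-part, $[\nabla_l,\nabla_{\bar k}]$ acts on a $(1,0)$-form $U$ by $U_i\mapsto-R_{l\bar ki\bar p}U_p$.
Integrating by parts twice the squared norms of $E_{ij}=N_{ijk,\bar k}$ and $P_{jk}=-N_{ijk,\bar i}$, we obtain
\begin{align*}
\int_M|E|^2&=\int_M\tfrac12G+\left(R_{l\bar ki\bar p}N_{pjk}+R_{l\bar kj\bar p}N_{ipk}+R_{l\bar kk\bar p}N_{ijp}\right)\bar N_{ijl},\\
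\int_M|P''|^2&=\int_MG-\tfrac12|W|^2+\left(R_{l\bar ii\bar p}N_{pjk}+2R_{l\bar ij\bar p}N_{ipk}\right)\bar N_{ljk}.
\end{align*}
Subtract the second identity from twice the first.
By \eqref{eq::ricci''} one has $4|E|^2=|\Ric''|^2+|P''|^2$, so that, using \eqref{eq::ricci'} and renaming indices,
\begin{equation}\label{eq::almostsekigawa}
\frac12\int_M\left(|\Ric''|^2-|P''|^2\right)=\int_M\left(\tfrac12|W|^2+\langle P'-\tfrac12C,C\rangle+Z\right),
\end{equation}
where
\[
Z=2R_{l\bar ki\bar p}\left(N_{pkj}\bar N_{ilj}+N_{jpk}\bar N_{jil}-N_{kpj}\bar N_{lij}\right).
\]
Substituting $N_{kpj}=N_{pkj}+N_{jpk}$ and $N_{lij}=N_{ilj}+N_{jil}$ leaves two terms which are conjugate to each other, namely
\[
Z=-4\re\left(R_{l\bar ki\bar p}N_{pkj}\bar N_{jil}\right).
\]
The last factor is skew-symmetric in $i,l$.
Hence \eqref{eq::bianchi2} applies and gives
\[
Z=-2\re\left(N_{hli}\bar N_{pkh}N_{pkj}\bar N_{jil}\right)=2\langle A,B\rangle .
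\]
As $4\langle A,B\rangle-|C|^2=Q$, the statement follows from \eqref{eq::almostsekigawa}.
\end{proof}

\subsection{Critical almost complex structures}

When $J$ is critical and $c_1$ is proportional to $[\omega]$, the trace-free part of $P'$ can be eliminated from \eqref{eq::sekigawa}.
We use the Hodge-Riemann relations in the following form: a real two-form $\eta$ with $\eta_{i\bar j}=\sqrt{-1}\,S_{i\bar j}$ satisfies
\begin{equation}\label{eq::HR}
\eta^2\wedge\frac{\omega^{n-2}}{(n-2)!}=\left((\tr S)^2-|S|^2+\eta_{ij}\overline{\eta_{ij}}\right)\frac{\omega^n}{n!}.
\end{equation}
We also use that for critical $J$ the contracted second Bianchi identity takes the K\"ahler form
\begin{equation}\label{eq::contracted}
\Ric_{i\bar j,j}=(\tr\Ric')_{,i}.
\end{equation}
Indeed, by \eqref{eq::D-nabla} the divergences of a $J$-invariant symmetric tensor with respect to $D$ and to $\nabla$ coincide.

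\begin{prop}\label{prop::critical}
Assume that $4\pi c_1=\lambda[\omega]$ and that $J$ is critical. Then
\begin{equation}\label{eq::critical}
\int_M\left(|W|^2+3|P''|^2+Q+\bigl(s-(n-1)\lambda\bigr)|N|^2\right)=0 .
\end{equation}
If moreover $P''=0$ and $s$ is constant, then $\rho=\lambda\omega$.
\end{prop}
\begin{proof}
Let $S=P'-\frac\lambda2I$ and $u=\tr S=\frac12(s-n\lambda)$.
The form $\eta=\frac12(\rho-\lambda\omega)$ is exact, say $\eta=d\alpha$.
Thus $u$ has zero average, and integrating \eqref{eq::HR} gives
\begin{equation}\label{eq::exact}
\int_M|S|^2=\int_M\left(u^2+|P''|^2\right).
\end{equation}
This proves the last assertion.
Since $\sqrt{-1}\,S_{i\bar j}=\alpha_{\bar j,i}-\alpha_{i,\bar j}$, integration by parts and \eqref{eq::contracted} yield
\[
\int_M\langle\Ric',S\rangle=\int_Mu\tr\Ric' .
\]
Now substitute $\Ric'=\frac\lambda2I+S-C$ and use \eqref{eq::exact}. The result is
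\[
\int_M\langle S,C\rangle=\int_M\left(|P''|^2+u|N|^2\right).
\]
As $2\langle P',C\rangle=\lambda|N|^2+2\langle S,C\rangle$, formula \eqref{eq::critical} follows from \eqref{eq::sekigawa}.
\end{proof}

\section{The Nijenhuis tensor in dimension six}\label{sec::six}

From now on $n=3$.
Let $\Omega$ be a local unit $(3,0)$-form, by which we mean that its components in a suitable unitary frame are the permutation symbols $\epsilon_{ijk}$.
There is a unique endomorphism $m$ of $\Lambda^{1,0}M$ such that
\begin{equation}\label{eq::defm}
N_{ijk}=m_{i\bar p}\,\Omega_{pjk}.
\end{equation}
The cyclic identity in \eqref{eq::symN} says precisely that $\tr m=0$.
Multiplying $\Omega$ by a phase divides $m$ by the same phase.
Therefore it makes sense to ask whether $m$ is nilpotent at a given point, and $(\tr m^k)\,\Omega^{\otimes k}$ is a global section of the $k$-th power of the canonical bundle $K=\Lambda^{3,0}M$.

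Since $\epsilon_{pil}\epsilon_{hjl}=\delta_{ph}\delta_{ij}-\delta_{pj}\delta_{ih}$, one finds $|N|^2=2|m|^2$ and
\begin{equation}\label{eq::ABC}
A=2mm^*,\qquad B=|m|^2I-m^*m,\qquad C=2\left(|m|^2I-mm^*-m^*m\right).
\end{equation}

\begin{prop}\label{prop::Q}
In dimension six one has
\[
Q=4\left(|m|^4-|\tr m^2|^2\right)\geq0 .
\]
Moreover $Q$ vanishes at a point if and only if $\Omega$ can be chosen there so that $m$ is Hermitian.
\end{prop}
\begin{proof}
Let $a=\tr(m^2m^{*2})$ and $b=\tr(mm^*mm^*)$.
By \eqref{eq::ABC},
\[
\langle A,B\rangle=2|m|^4-2a,\qquad|A|^2=4b,\qquad|B|^2=|m|^4+b,
\]
so that $Q=12|m|^4-4(4a+2b)$.
By the Cayley-Hamilton theorem, every trace-free $3\times3$ matrix $x$ satisfies $\tr x^4=\frac12(\tr x^2)^2$.
Take $x=m+zm^*$ and compare the coefficients of $z^2$. This gives
\[
4a+2b=2|m|^4+|\tr m^2|^2,
\]
whence the formula.
Finally, $\tr m^2$ is the Hermitian product of $m$ and $m^*$.
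By the Cauchy-Schwarz inequality $|\tr m^2|\leq|m|^2$, with equality if and only if $m^*$ is a multiple of $m$ by a phase.
\end{proof}

\begin{lem}\label{lem::nilpotent}
Assume that at some point $m$ is nilpotent and either $B$ or $C$ is a multiple of the identity. Then $N$ vanishes at that point.
\end{lem}
\begin{proof}
If $B$ is a multiple of the identity then so is the singular matrix $m^*m$, hence $m=0$.
If $C$ is a multiple of the identity then so is $H=mm^*+m^*m$.
In a suitable unitary frame,
\[
m=\begin{pmatrix}0&x&y\\0&0&z\\0&0&0\end{pmatrix}.
\]
The diagonal entries of $H$ are $|x|^2+|y|^2$, $|x|^2+|z|^2$ and $|y|^2+|z|^2$, whence $|x|=|y|=|z|$.
The $(1,2)$ entry of $H$ is $y\bar z$, and it has to vanish. Thus $m=0$.
\end{proof}

We conclude this section by describing what happens when the non-negative terms in \eqref{eq::critical} all vanish.

\begin{prop}\label{prop::equality}
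Assume that $W=0$, $E=0$, $Q=0$, and that $N$ vanishes nowhere.
Then $M$, or a double cover of $M$, carries a unit $(3,0)$-form $\Omega$ such that $\nabla\Omega=0$ and $d\im\Omega=0$. In particular $\rho=0$.
\end{prop}
\begin{proof}
By proposition \ref{prop::Q}, at each point there are exactly two unit $(3,0)$-forms for which $m$ is Hermitian.
They are the square roots of the smooth unit section $|m|^{-2}(\tr m^2)\,\Omega^{\otimes2}$ of $K^2$.
Passing to a double cover if necessary, we choose one of them globally, call it $\Omega$, and write $\nabla\Omega=\sqrt{-1}\,\theta\otimes\Omega$ with $\theta$ a real one-form.

Differentiate \eqref{eq::defm}.
The condition $W=0$ says that
\begin{equation}\label{eq::W=0}
m_{i\bar p,l}+\sqrt{-1}\,\theta_l\,m_{i\bar p}\quad\text{is symmetric in }i,l.
\end{equation}
The condition $E=0$ says that $m_{i\bar p,\bar k}+\sqrt{-1}\,\theta_{\bar k}m_{i\bar p}$ is symmetric in $p,k$.
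Since $m$ is Hermitian, conjugating and renaming indices turns this into
\begin{equation}\label{eq::E=0}
m_{i\bar p,l}-\sqrt{-1}\,\theta_l\,m_{i\bar p}\quad\text{is symmetric in }i,l.
\end{equation}
Comparing \eqref{eq::W=0} and \eqref{eq::E=0} gives $\theta_lm_{i\bar p}=\theta_im_{l\bar p}$.
Hence $m$ has rank at most one wherever $\theta\neq0$.
On the other hand, a non-zero trace-free Hermitian matrix has rank at least two.
Therefore $\theta=0$, so that $\Omega$ is parallel and $\rho=0$.

As $\nabla\Omega=0$, only the torsion contributes to $d\Omega$.
This form is then of type $(2,2)$, with components
\[
(d\Omega)_{\bar i\bar jkl}=\Omega(N(\bar e_i,\bar e_j),e_k,e_l)=\bar N_{pij}\epsilon_{pkl}=\overline{m_{p\bar h}}\,\epsilon_{hij}\epsilon_{pkl}.
\]
Since $m$ is Hermitian, the right hand side is the conjugate of $(d\Omega)_{\bar k\bar lij}$.
Thus $d\Omega$ is real, that is, $d\im\Omega=0$.
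\end{proof}

\section{Applications}\label{sec::applications}

We now prove the theorems stated in the introduction.
In the first two subsections we use the following remark.
Suppose that $4\pi c_1=\lambda[\omega]$ and that one of $s$, $\scal$, $|N|$ is constant. Then
\begin{equation}\label{eq::covariance}
\int_M(s-3\lambda)|N|^2\geq0 .
\end{equation}
Indeed $s-3\lambda$ has zero average, so the integral vanishes if $s$ or $|N|$ is constant.
If $\scal=s-2|N|^2$ is constant, the integral equals $\frac12\int_M(s-3\lambda)^2$.

\subsection{Symplectic Fano six-manifolds}\label{subsec::fano}

\begin{proof}[Proof of theorem \ref{thm::fano}]
By propositions \ref{prop::critical} and \ref{prop::Q} one has
\begin{equation}\label{eq::fanoineq}
\int_M(s-2\lambda)|N|^2\leq0 .
\end{equation}
If $s>2\lambda$, this forces $N=0$.
If one of $s$, $\scal$, $|N|$ is constant, then \eqref{eq::fanoineq} and \eqref{eq::covariance} give $\lambda\int_M|N|^2\leq0$, and again $N=0$.
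In all cases $g$ is K\"ahler, so that $P''=0$ and $s=\scal$.
When this function is constant, the last assertion of proposition \ref{prop::critical} shows that $g$ is Einstein.
\end{proof}

For special structures the argument is quantitative.
Recall that $\Ric''$ is, up to a constant factor, the gradient of the energy $\int_M|N|^2$ \cite{BI}.

\begin{cor}\label{cor::gap}
Every compatible almost complex structure with $\rho=\lambda\omega$ on a closed symplectic six-manifold satisfies
\[
\int_M|\Ric''|^2\geq\lambda\int_M|N|^2 .
\]
\end{cor}
\begin{proof}
In \eqref{eq::sekigawa} one has $2\langle P',C\rangle=\lambda|N|^2$ and $Q\geq0$.
\end{proof}

On a symplectic Fano manifold the symplectic curvature flow can be normalized so as to preserve $[\omega]$, and the fixed points of the normalized flow are the static solutions.
Therefore theorem \ref{thm::fano} and Moser's stability theorem give the following

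\begin{cor}
If a solution of the normalized symplectic curvature flow on a closed symplectic Fano six-manifold $(M,\omega)$ exists for all time and converges smoothly, then $(M,\omega)$ is symplectomorphic to a K\"ahler-Einstein Fano threefold.
\end{cor}

\subsection{Symplectic Calabi-Yau six-manifolds}\label{subsec::cy}

\begin{proof}[Proof of theorem \ref{thm::cy}]
Here $\lambda=0$.
By \eqref{eq::covariance} and proposition \ref{prop::Q}, each of the four terms in \eqref{eq::critical} has non-negative integral.
Hence
\[
W=0,\qquad P''=0,\qquad Q=0,\qquad\int_Ms|N|^2=0 .
\]
Since also $\Ric''=0$, formula \eqref{eq::ricci''} gives $E=0$.
In view of proposition \ref{prop::equality}, it remains to check that $|N|$ is constant whenever $s$ or $\scal$ is.

If $\scal$ is constant, then $\int_Ms^2=2\int_Ms|N|^2=0$, so that $2|N|^2=-\scal$ is constant.
If $s$ is constant, then $\rho=0$ by proposition \ref{prop::critical}.
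Thus $\Ric'=-C$, and \eqref{eq::contracted} becomes $(|N|^2)_{,p}=C_{p\bar k,k}$.
In computing the right hand side, the terms in which the derivative falls on $\bar N$ involve only the conjugates of $E$ and $P''$, hence they vanish.
Using \eqref{eq::bianchi1} we are left with
\[
C_{p\bar k,k}=\left(2N_{ijp,k}-N_{pjk,i}\right)\bar N_{ijk}
=\left(N_{ijk,p}-N_{pjk,i}\right)\bar N_{ijk}=W_{pijk}\bar N_{ijk}=0 .\qedhere
\]
\end{proof}

\subsection{Einstein metrics}\label{subsec::einstein}

In this subsection no relation between $c_1$ and $[\omega]$ is assumed.
Let $\Ric=-\kappa g$, so that $P'=C-\kappa I$ by \eqref{eq::ricci'}.
Then \eqref{eq::sekigawa} implies
\begin{equation}\label{eq::einstein}
\int_M\left(Q+2|C|^2\right)\leq2\kappa\int_M|N|^2,
\qquad\text{where}\quad Q+2|C|^2=|A|^2+4|B|^2 .
\end{equation}
For $\kappa\leq0$ it follows that $N=0$, which is Sekigawa's theorem.
For $\kappa>0$ we have the following

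\begin{prop}\label{prop::nilpotentpoint}
Let $J$ be a compatible almost complex structure on a closed symplectic six-manifold, and assume that $g$ is Einstein with negative scalar curvature.
Then $c_1^2\cup[\omega]>0$, and $m$ is nilpotent at some point of $M$.
\end{prop}
\begin{proof}
Let $V=\vol(M)$ and $\mathcal E=\int_M|N|^2$.
Since $Q\geq0$, inequality \eqref{eq::einstein} gives
\begin{equation}\label{eq::Cbound}
\int_M|C|^2\leq\kappa\mathcal E .
\end{equation}
Both $A$ and $B$ have trace $|N|^2$, whence $|A|^2+4|B|^2\geq\frac53|N|^4$.
By \eqref{eq::einstein} and the Cauchy-Schwarz inequality, $\frac53\mathcal E^2/V\leq2\kappa\mathcal E$, so that
\begin{equation}\label{eq::Ebound}
5\mathcal E\leq6\kappa V .
\end{equation}
Now apply \eqref{eq::HR} to the form $\rho/2$, which represents $2\pi c_1$:
\begin{align*}
4\pi^2\,c_1^2\cup[\omega]
&=\int_M\left((\tr P')^2-|P'|^2+|P''|^2\right)\\
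&=\int_M\left(6\kappa^2-4\kappa|N|^2+|N|^4-|C|^2+|P''|^2\right)\\
&\geq\kappa\left(6\kappa V-5\mathcal E\right)+\int_M|N|^4,
\end{align*}
where the last step uses \eqref{eq::Cbound}.
By \eqref{eq::Ebound} both summands are non-negative, and they cannot vanish simultaneously.
This proves the first claim.

The rank two bundle $K^2\oplus K^3$ has Euler class $6c_1^2$, which is therefore non-zero.
Hence its section $\left((\tr m^2)\,\Omega^{\otimes2},(\tr m^3)\,\Omega^{\otimes3}\right)$ vanishes somewhere.
At such a point $\tr m=\tr m^2=\tr m^3=0$, so $m$ is nilpotent.
\end{proof}

The following statement contains theorem \ref{thm::goldberg}, because an integrable special structure is K\"ahler-Einstein.
Recall that the $J$-invariant part of the $*$-Ricci tensor has components $R^D_{i\bar jk\bar k}$.

\begin{thm}
Let $J$ be a compatible almost complex structure with Einstein metric on a closed symplectic six-manifold.
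Then $J$ is integrable in each of the following cases:
\begin{enumerate}
\item the $J$-invariant part of $\rho$ is a constant multiple of $\omega$;
\item the $J$-invariant part of the $*$-Ricci tensor is a constant multiple of $g$;
\item $c_1^2\cup[\omega]\leq0$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume $\kappa>0$, and then proposition \ref{prop::nilpotentpoint} rules out the third case.
By \eqref{eq::star}, the matrix $C$ in the first case, and the matrix $B$ in the second, is a constant multiple of the identity.
Taking traces shows that $|N|$ is constant.
By proposition \ref{prop::nilpotentpoint} and lemma \ref{lem::nilpotent}, this constant is zero.
\end{proof}

\subsection{Examples and higher dimensions}

\subsubsection{The Kodaira-Thurston manifold}

Consider the product of a flat two-torus and the Kodaira-Thurston manifold, the latter with the structure described in \cite[Section 4.1.1]{DV}, for which $\rho=0$ and $|N|^2=1/4$.
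Here $m$ is nilpotent of rank one, so $Q=|N|^4=1/16$.
From the curvature of the Heisenberg group one finds $|W|^2=1/4$ and $|\Ric''|^2=5/16$, in agreement with \eqref{eq::sekigawa}.
This structure is special and has constant $|N|$, but $m$ is not Hermitian for any choice of $\Omega$.
By the computation of the $(2,2)$-part of $d\Omega$ in proposition \ref{prop::equality}, it is not even locally symplectic half-flat.
Hence criticality cannot be dropped from theorem \ref{thm::cy}.

\subsubsection{Twistor spaces of hyperbolic manifolds}

The twistor space of a closed hyperbolic four-manifold is a non-integrable static solution with $\lambda=0$ \cite{DM,Po}.
Thus the situation described in theorem \ref{thm::cy} does occur, and theorem \ref{thm::fano} does not extend to $\lambda=0$.
The twistor space of a closed hyperbolic six-manifold is a non-integrable static solution of dimension twelve with $\lambda=2$ \cite{Po,DV}.
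Taking products with suitably scaled complex projective spaces shows that the first part of theorem \ref{thm::fano} fails in every even dimension at least twelve.

Our method stops earlier, for proposition \ref{prop::Q} is already false in dimension eight.
Indeed, let $n=4$ and let the only non-zero components of $N$ be $N_{aa4}=-N_{a4a}=1$ for $a=1,2,3$ (no summation).
Then \eqref{eq::symN} holds, while $A=\diag(2,2,2,0)$ and $B=\diag(1,1,1,3)$, so that $Q=-12$.
We do not know whether closed non-integrable static solutions with $\lambda>0$ exist in dimensions eight and ten.

\end{document}
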